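\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{coroll}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb C}
\newcommand{\pa}{\partial}
\newcommand{\Id}{\mathbf 1}
\newcommand{\LL}{\mathcal L}
\newcommand{\VV}{\mathcal V}
\newcommand{\Proof}{\noindent{\bf Proof}. }
\newcommand{\QED}{\hfill Q.E.D.\par\medskip}

\title{\bf Spectral Curves, Loop Equations\\ and Multi--Matrix Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The biorthogonal polynomials of an open chain of $m$ random $N\times N$
matrices with polynomial potentials give rise to $2m$ linear differential
systems. By the duality of Bertola, Eynard and Harnad, these have a common
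spectral curve. We compute this curve for chains of any length. The main result
is that, at finite $N$, each characteristic polynomial is an explicit constant
times the polynomial of the master loop equation, which is given by the average
of a single mixed trace. Eynard conjectured this identification in 2003, and
Berg\`ere and Eynard proved it for two matrices. We also show that the curve is
always irreducible, express it as an $N\times N$ determinant in the recursion
coefficients, and construct eigenvectors of all the dual systems from the null
vectors of that one matrix.
\end{abstract}

\section{Introduction}

\subsection{Matrix chains}

\subsubsection{Background and motivation}

The open chain of $m\ge2$ random matrices of size $N$ has the measure
\begin{equation}\label{measure}
\frac1{\tau_N}\exp\Tr\Big(-\sum_{k=1}^mV_k(M_k)+\sum_{k=1}^{m-1}M_kM_{k+1}\Big)
\prod_{k=1}^m dM_k\ ,\qquad V_k(x)=\sum_{j=1}^{d_k+1}\frac{u_{k,j}}j\,x^j\ ,
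\end{equation}
where $d_k\ge1$ and $g_k:=u_{k,d_k+1}\ne0$. The matrices are Hermitian or, more
generally, normal with spectra on contours $\Gamma_k$. Averages are written
$\langle\,\cdot\,\rangle$.

There are two standard approaches to this model. One uses biorthogonal
polynomials and gives the eigenvalue correlations exactly \cite{EM}. The other
uses loop equations and gives the topological expansion \cite{E,EP}. Each leads
to a plane algebraic curve. The first curve is defined by a determinant in the
recursion coefficients of the polynomials. The second is defined by mixed moments
$\langle\Tr M_1^{\alpha_1}\cdots M_m^{\alpha_m}\rangle$, which involve the
relative eigenvectors of the matrices as well as their eigenvalues. We prove
that the two curves are the same.

\subsubsection{Relation to biorthogonal polynomials}

The monic biorthogonal polynomials $\pi_n,\sigma_n$ are defined by
$\LL(\pi_n,\sigma_l)=h_n\delta_{nl}$, where
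\begin{equation}\label{bimoment}
\LL(p,q):=\int_{\Gamma_1\times\dots\times\Gamma_m}p(z_1)\,q(z_m)\,
e^{-\sum V_k(z_k)+\sum z_kz_{k+1}}\,dz_1\cdots dz_m\ .
\end{equation}
We use the integers
\begin{equation}
r_k:=d_1\cdots d_{k-1}\ ,\qquad s_k:=d_{k+1}\cdots d_m\quad(1\le k\le m)\ ,
\qquad \nu:=d_1\cdots d_m\ ,
\end{equation}
together with $r_0=s_{m+1}=0$ and $r_{m+1}=s_0=\nu$. Integral transforms carry
each family of polynomials to the $k$-th site of the chain. There, ``windows''
$\Psi_k$ and $\Phi_k$ of $r_k+s_k$ consecutive functions, with indices near $N$,
satisfy differential systems with polynomial coefficients:
\begin{equation}\label{systems}
\frac{d}{dx}\Psi_k=-D_k(x)\,\Psi_k\ ,\qquad
\frac{d}{dx}\Phi_k=-\Phi_k\,\widetilde D_k(x)\ ,\qquad k=1,\dots,m\ .
\end{equation}

\subsection{Duality}

\subsubsection{Equality of the spectral curves}

Let $\Sigma$ be the set of $(x_0,\dots,x_{m+1})\in\C^{m+2}$ such that
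\begin{equation}\label{plane}
x_{k-1}+x_{k+1}=V_k'(x_k)\ ,\qquad k=1,\dots,m\ .
\end{equation}
This is an affine plane, on which any pair $(x_k,x_{k+1})$ is a system of
polynomial coordinates. The spectral duality of Bertola, Eynard and Harnad
\cite{BEH} says that the $2m$ polynomials $\det(x_{k+1}\Id-D_k(x_k))$ and
$\det(x_{k-1}\Id-\widetilde D_k(x_k))$ are proportional on $\Sigma$. They prove
it for $m=2$ and sketch the general case. The part of the duality that exchanges
neighbouring sites was interpreted through resultants in \cite{BEH2}, and
extended to general pairs of operators by Luu \cite{Luu}. For $m=2$, Bertola
\cite{B} extended the systems and their Christoffel--Darboux pairing to
semiclassical potentials. These results relate the systems to one another. They
do not compute the common curve in terms of the matrix model.

\subsubsection{The curve of the loop equations}

For one matrix, that computation was done in \cite{BEH3}. For two matrices,
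Berg\`ere and Eynard \cite{BgE} proved a conjecture of Bertola, according to
which the curve is
\begin{equation}\label{twomatrix}
(V_1'(x)-y)(V_2'(y)-x)+N-\Big\langle\Tr\frac{V_1'(x)-V_1'(M_1)}{x-M_1}\,
\frac{V_2'(y)-V_2'(M_2)}{y-M_2}\Big\rangle=0
\end{equation}
in our sign convention. (They also allow linear combinations of products of
contours.) Their work builds on a determinant formula of Bertola and Eynard
\cite{BE} for mixed traces of two matrices.

For the general chain, Eynard derived the master loop equation in \cite{E}. In
the course of its large $N$ analysis he conjectured that its curve also gives the
characteristic polynomials of the systems of \cite{BEH}; see eq.~(167) in the
arXiv version of \cite{E}. To our knowledge this has remained open for $m\ge3$.
The obstacle is that the traces now contain all $m$ matrices, so the formula of
\cite{BE} does not apply to them.

\subsection{Outline of the article}

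\subsubsection{Differential systems and the loop polynomial}

Section 2 states the assumptions and constructs the systems (\ref{systems}) from
semi-infinite band matrices $Q_0,\dots,Q_{m+1}$.

Given a point of $\Sigma$ and elements $Z_1,\dots,Z_m$ of an associative algebra,
define the divided differences
\begin{equation}
\Delta_k:=\frac{V_k'(x_k)-V_k'(Z_k)}{x_k-Z_k}\ ,
\end{equation}
which are polynomials in $x_k$ and $Z_k$. Define their continuants by
\begin{equation}\label{continuant}
K_{i,i-2}:=0\ ,\qquad K_{i,i-1}:=1\ ,\qquad K_{i,j}:=K_{i,j-1}\Delta_j-K_{i,j-2}\ ,
\end{equation}
and write $K(Z_1,\dots,Z_m):=K_{1,m}$. The {\em loop polynomial} is the function
on $\Sigma$ given by
\begin{equation}\label{defE}
E_N:=x_0\,x_{m+1}-\big\langle\Tr K(M_1,\dots,M_m)\big\rangle\ .
\end{equation}
Up to scaling, it is the polynomial of the master loop equation (Remark
\ref{scaling}). For $m=2$ it is the left side of (\ref{twomatrix}). For $m=3$ it is
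\[
(V_1'(x_1)-x_2)(V_3'(x_3)-x_2)
-\big\langle\Tr(\Delta_1\Delta_2\Delta_3-\Delta_1-\Delta_3)\big\rangle\ ,
\qquad x_1+x_3=V_2'(x_2)\ .
\]

\subsubsection{A determinant formula}

Let $G_N$ be the upper left $N\times N$ block of
\begin{equation}\label{defG}
G:=(x_0-Q_0)(x_{m+1}-Q_{m+1})-K(Q_1,\dots,Q_m)\ .
\end{equation}
In Section 3 we show (Theorem \ref{detthm}) that
\[
\det G_N=(x_0x_{m+1})^{N-1}E_N\ .
\]
The method is to attach an operator form of the formula of \cite{BE} to each link
of the chain, and to multiply these operators. The product could be expected to
contain up to $m+1$ traces, but it telescopes to a single one (Lemma
\ref{telescope}).

\subsubsection{Spectral duality}

In Section 4 we prove that $E_N$ is irreducible (Prop.~\ref{irred}), and that a
null vector of $G_N$ yields an eigenvector of every $\widetilde D_k$
(Prop.~\ref{eigen}). The main result (Theorem \ref{main}) follows:
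\[
(-1)^{r_k}C_k\det\big(x_{k+1}\Id-D_k(x_k)\big)\;=\;E_N\;=\;
(-1)^{s_k}C_k\det\big(x_{k-1}\Id-\widetilde D_k(x_k)\big)\ ,
\]
with explicit constants $C_k$. The proof assumes neither the duality of
\cite{BEH} nor formula (\ref{twomatrix}), and both are contained in the result.

\section{Biorthogonal Polynomials}

\subsection{The measure}

Each $\Gamma_k$ is a smooth contour that consists of two rays outside a compact
set. We make two assumptions.
\begin{itemize}
\item[(A1)] There are constants $\epsilon>0$ and $C$ such that, on
$\Gamma_1\times\dots\times\Gamma_m$,
\[
\sum_{k=1}^m{\rm Re}\,V_k(z_k)-\sum_{k=1}^{m-1}|z_k|\,|z_{k+1}|
\ \ge\ \epsilon\sum_{k=1}^m|z_k|^2-C\ .
\]
\item[(A2)] The biorthogonal polynomials exist, with $h_n\neq0$ for all $n$.
\end{itemize}
If all $d_k\ge2$, then (A1) holds whenever the rays point in directions where
${\rm Re}(g_kz^{d_k+1})>0$. For real potentials on the real axis, (A2) follows
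from the positivity of the partition functions and (\ref{atzero}) below.

We write $M_k=U\,{\rm diag}(z_1,\dots,z_N)\,U^\dagger$ with $U\in U(N)$ and
$z_i\in\Gamma_k$. The measure $dM_k$ is a constant times
$\VV(z)^2\,dz_1\cdots dz_N\,dU$, where $\VV(z):=\det(z_i^{j-1})$. This is a
multiple of the pullback of the holomorphic volume form on ${\rm Mat}_N(\C)$ to
$U(N)/U(1)^N\times\Gamma_k^N$. Stokes' theorem therefore permits integration by
parts in the matrix entries. For $\Gamma_k=\mathbb R$ it is Lebesgue measure on
Hermitian matrices.

Von Neumann's inequality bounds $|\Tr M_kM_{k+1}|$ by the sum of the products of
the ordered singular values, which here are the moduli of the eigenvalues. By
(A1), the exponential in (\ref{measure}) is then
$O(\exp(-\epsilon\sum\Tr M_kM_k^\dagger))$. The same is true for any subchain, as
one sees by freezing the other variables in (A1). This justifies all the
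interchanges of integrals and derivatives below.

\subsection{Transforms along the chain}

We work with entire functions of $M\in{\rm Mat}_N(\C)$ of two kinds. {\em
Invariants} are scalar functions with $f(AMA^{-1})=f(M)$. {\em Covariants} are
matrix functions with $F(AMA^{-1})=AF(M)A^{-1}$. The map $\iota f:=f\Id$ takes
invariants to covariants, and $\Tr$ goes the other way. Left multiplication by
$M$ preserves covariants, and so does the matrix derivative
\[
(\pa F)_{ab}:=\sum_c\frac{\pa F_{cb}}{\pa M_{ca}}\ .
\]

A covariant is determined by its values ${\rm diag}(f_1,\dots,f_N)$ at the
matrices ${\rm diag}(\lambda_1,\dots,\lambda_N)$ with distinct $\lambda_i$.
Infinitesimal conjugation gives
$\pa F_{ji}/\pa M_{ji}=(f_i-f_j)/(\lambda_i-\lambda_j)$ there, for $j\ne i$. So
$\pa$ acts as a Dunkl operator \cite{Du}:
\begin{equation}\label{dunkl}
(\pa F)_{ii}=\frac{\pa f_i}{\pa\lambda_i}
+\sum_{j\ne i}\frac{f_i-f_j}{\lambda_i-\lambda_j}\ .
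\end{equation}
It follows that $(\pa(MF)-M\pa F)_{ii}=\sum_jf_j$, that is, $[\pa,M]=\iota\Tr$.

On polynomial covariants, define the operators
\begin{equation}\label{defX}
X_{m+1}:=\pa\ ,\qquad X_m:=M\ ,\qquad X_{k-1}:=V_k'(X_k)-X_{k+1}\quad(1\le k\le m)\ .
\end{equation}
Since $[X_k,X_{k-1}]=[X_{k+1},X_k]$, we have
\begin{equation}\label{rankone}
[X_{k+1},X_k]=\iota\Tr\ ,\qquad 0\le k\le m\ .
\end{equation}
For a polynomial invariant or covariant $F$, set
\begin{equation}\label{defT}
T_mF:=F\ ,\qquad (T_{k-1}F)(M):=\int dM_k\;e^{\Tr(MM_k-V_k(M_k))}\,(T_kF)(M_k)\ .
\end{equation}
These functions are entire. They transform like $F$ under $U(N)$, and hence under
$GL_N(\C)$. The maps $T_k$ commute with $\iota$ and $\Tr$, and $(T_01)(0)=\tau_N$.

\begin{lemma}\label{intertwine}
For $0\le k\le m$,
\begin{equation}\label{TX}
T_kX_k=M\,T_k\ ,\qquad T_kX_{k+1}=\pa\,T_k\ .
\end{equation}
Consequently, for any polynomials $p_1,\dots,p_m$,
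\begin{equation}\label{ordered}
\big(T_0\Tr p_1(X_1)\cdots p_m(X_m)\Id\big)(0)
=\tau_N\,\big\langle\Tr p_1(M_1)\cdots p_m(M_m)\big\rangle\ .
\end{equation}
\end{lemma}
\Proof For $k=m$, (\ref{TX}) is the definition. Assume it for some $k\ge1$.
Applying $\pa$ to (\ref{defT}) inserts $M_k$ on the left of $T_kF$, so
$\pa T_{k-1}=T_{k-1}X_k$. Integration by parts replaces left multiplication by
$M$ with the action of $V_k'(M_k)-\pa$ on $T_kF$. Thus
$MT_{k-1}=T_{k-1}(V_k'(X_k)-X_{k+1})=T_{k-1}X_{k-1}$. To obtain (\ref{ordered}),
use (\ref{defT}) and $T_k\,p_k(X_k)=p_k(M)T_k$ for $k=1,\dots,m$ in turn. \QED

For matrices of size one we write $\hat X_k$ in place of $X_k$. These operators
act on $\C[z]$, with $\hat X_m=z$, $\hat X_{m+1}=d/dz$ and
$[\hat X_{k+1},\hat X_k]=1$. We keep the notation $T_k$ in this case.

\subsection{Recursion relations}

All our degree counts come from the next lemma, or from its counterpart for the
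reversed chain.

\begin{lemma}\label{degrees}
Fix $1\le i\le m+1$. In the free algebra on two letters $a,t$, let $y_{i-1}=a$,
$y_i=t$ and $y_{j+1}=V_j'(y_j)-y_{j-1}$. Then, for $i\le j\le m+1$,
\[
y_j=\ell_{ij}\,t^{\,d_i\cdots d_{j-1}}+(\hbox{words of lower degree in }t)\ ,
\qquad \ell_{ij}\in\C\setminus\{0\}\ .
\]
If no two neighbouring potentials are both quadratic, then
$\ell_{ij}=\prod_{l=i}^{j-1}g_l^{\,d_{l+1}\cdots d_{j-1}}$.
\end{lemma}
\Proof The term $y_{j-1}$ reaches the top degree of $V_j'(y_j)$ only if $j>i$ and
$d_{j-1}=d_j=1$. By induction $y_j$ has the stated form, with $\ell_{ii}=1$ and
\begin{equation}\label{leading}
\ell_{i,j+1}=\begin{cases}
g_j\ell_{ij}-\ell_{i,j-1}&\hbox{if $j>i$ and }d_{j-1}=d_j=1,\\
g_j\ell_{ij}^{\,d_j}&\hbox{otherwise.}\end{cases}
\end{equation}
This gives the product formula.

In general, consider quadratic potentials $V_p,\dots,V_q$ with $p=i$ or
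$d_{p-1}>1$. By (\ref{leading}), $\ell_{i,q+1}$ is $\ell_{ip}$ times the
determinant of the tridiagonal matrix with diagonal $g_p,\dots,g_q$ and
off-diagonal entries $-1$. A null vector $\zeta\neq0$ of this matrix would satisfy
$|g_l\zeta_l|\le|\zeta_{l-1}|+|\zeta_{l+1}|$, and hence
$\frac12\sum|g_l||\zeta_l|^2\le\sum|\zeta_l||\zeta_{l+1}|$. Take
$|z_l|=R|\zeta_l|+O(1)$ for $p\le l\le q$, keep the other variables fixed, and let
$R\to\infty$. The left side of (A1) is then at most $O(R)$, a contradiction. So
no $\ell_{ij}$ vanishes. \QED

The rest of this section recalls the construction of \cite{BEH}, in a form that is
symmetric under reversal of the chain. Let $Q_k$ be the matrix of $\hat X_k$ in
the basis $\hat\sigma_n:=\sigma_n/\sqrt{h_n}$, $n\ge0$, so that
$\hat X_k\hat\sigma_l=\sum_n\hat\sigma_n(Q_k)_{nl}$. Then
\begin{equation}\label{string}
Q_{k-1}+Q_{k+1}=V_k'(Q_k)\ ,\qquad [Q_{k+1},Q_k]=\Id\ .
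\end{equation}
For $1\le k\le m$, put $\phi_{k,n}:=e^{-V_k}T_k\hat\sigma_n$. Define $\psi_{k,n}$
in the same way from $\pi_n/\sqrt{h_n}$, starting at the other end of the chain.
Then $\int_{\Gamma_k}\psi_{k,n}\phi_{k,l}\,e^{V_k}dx=\delta_{nl}$. We regard
$\phi_k=(\phi_{k,n})_{n\ge0}$ as a row and $\psi_k=(\psi_{k,n})_{n\ge0}$ as a
column. Lemma \ref{intertwine} gives
\begin{equation}\label{recphi}
x\,\phi_k=\phi_kQ_k\ ,\qquad \phi_k'=-\phi_kQ_{k-1}\ .
\end{equation}
The pairing shows that $x\psi_k=Q_k\psi_k$. Hence reversing the chain replaces
$Q_k$ by $Q_{m+1-k}^t$. This holds first for $1\le k\le m$, and then for
$k=0,m+1$ by (\ref{string}). Applying (\ref{recphi}) to the reversed chain gives
\begin{equation}\label{recpsi}
x\,\psi_k=Q_k\psi_k\ ,\qquad \psi_k'=-Q_{k+1}\psi_k\ .
\end{equation}

\begin{lemma}\label{bands}
The matrix $Q_0$ is strictly lower triangular, and $Q_{m+1}$ is strictly upper
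triangular. Each $Q_k$ has $r_k$ diagonals above the main one and $s_k$ below it.
For $1\le k\le m$, no entry of its two outermost diagonals vanishes.
\end{lemma}
\Proof Since $d/dz$ lowers degrees, $Q_{m+1}$ is strictly upper triangular. Since
$z$ raises degrees by exactly one, $Q_m$ has a single lower diagonal, with nonzero
entries. Reversal gives the transposed statements for $Q_0$ and $Q_1$. Now apply
Lemma \ref{degrees} with $(a,t)=(Q_0,Q_1)$ for the upper diagonals, and reverse
the chain for the lower ones. \QED

\subsection{Folded differential systems}

For $1\le k\le m$, consider the intervals of integers
\[
I_k:=[N-s_k,\,N+r_k-1]\ ,\qquad J_k:=[N-r_k,\,N+s_k-1]\ .
\]
The windows are $\Psi_k:=\psi_k|_{I_k}$ and $\Phi_k:=\phi_k|_{J_k}$.

Let $N\ge r_k+r_{k-1}$, and consider rows $\eta=(\eta_n)_{n\ge0}$ such that
\begin{equation}\label{foldeq}
\big(\eta\,(x-Q_k)\big)_n=0\qquad\hbox{for all }n\ge r_k\ .
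\end{equation}
The $n$-th equation relates $\eta_{n-r_k},\dots,\eta_{n+s_k}$. Its two extreme
coefficients are nonzero and independent of $x$. So $\eta|_{J_k}$ may be chosen
freely, and the other entries are linear in it, with coefficients polynomial in
$x$. The polynomial matrix $\widetilde D_k(x)$ is defined by
\begin{equation}\label{defDt}
(\eta\,Q_{k-1})|_{J_k}=\eta|_{J_k}\,\widetilde D_k(x)\qquad\hbox{for all such }\eta\ .
\end{equation}
Similarly, for $N\ge s_k+s_{k+1}$, the matrix $D_k(x)$ is defined by
\begin{equation}\label{defD}
(Q_{k+1}\xi)|_{I_k}=D_k(x)\,\xi|_{I_k}\qquad\hbox{whenever }
\big((x-Q_k)\xi\big)_n=0\hbox{ for all }n\ge s_k\ .
\end{equation}
The systems (\ref{systems}) follow from (\ref{recphi}) and (\ref{recpsi}). Note
that $D_k^t$ is the matrix $\widetilde D_{m+1-k}$ of the reversed chain.

\begin{remark}\rm
For $m=2$, the matrices $D_1$ and $\widetilde D_2^{\,t}$ are those called $D_1$
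and $D_2$ in the main text of \cite{BEH}, with the same ranges of $N$. The
appendix of \cite{BEH} distributes the factors $e^{-V_k}$ differently. Its
matrices differ from ours only by signs and by the addition of $\pm V_k'(x)\Id$.
\end{remark}

\section{Mixed Traces and Determinants}

\subsection{Continuants}

The continuant $K_{i,j}$ is the sum of the products obtained from
$\Delta_i\Delta_{i+1}\cdots\Delta_j$ by deleting disjoint pairs of adjacent
factors, with a sign $-1$ for each deleted pair. It therefore also satisfies
\begin{equation}\label{leftrec}
K_{i,j}=\Delta_iK_{i+1,j}-K_{i+2,j}\ .
\end{equation}

Suppose that $Z_0,\dots,Z_{m+1}$ obey $Z_{k-1}+Z_{k+1}=V_k'(Z_k)$, as the $X_k$
and the $Q_k$ do. Put $\delta_k:=x_k-Z_k$. Subtracting this relation from
(\ref{plane}) gives
\begin{equation}\label{deltarec}
\delta_{k-1}+\delta_{k+1}=\Delta_k\delta_k=\delta_k\Delta_k\ .
\end{equation}
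It follows that
\begin{equation}\label{euclid}
\delta_0=K_{1,k}\,\delta_k-K_{1,k-1}\,\delta_{k+1}\ ,\qquad 0\le k\le m\ .
\end{equation}
Indeed, the case $k=0$ is trivial, and substituting
$\delta_k=\Delta_{k+1}\delta_{k+1}-\delta_{k+2}$ passes from $k$ to $k+1$.

\begin{remark}\label{scaling}\rm
The polynomial of the master loop equation is defined in
\cite[eqs.~(13)--(18)]{E} through a polynomial part of a product of resolvents.
The polynomial parts of $V_k'(x_k)(x_k-M_k)^{-1}$ and $x_k(x_k-M_k)^{-1}$ are
$\Delta_k$ and $1$, so that definition reduces to (\ref{continuant}). The action
in \cite{E} carries a factor $N/T$. Rescaling the $M_k$ and $x_k$ by $\sqrt{T/N}$
turns $\frac TNE_N$ into $x_0x_{m+1}-\frac TN\langle\Tr K\rangle$, which is the
polynomial $E$ of that paper restricted to $\Sigma$. The traces in \cite{E} are
also averaged over the two directions of the chain. By Theorem \ref{detthm}, this
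has no effect on $E_N$.
\end{remark}

\subsection{A single link}

For entire functions $q_1,\dots,q_N$ of one variable, define the invariant
\[
[q](M)=[q_1,\dots,q_N](M):=\frac{\det\big(q_j(\lambda_i)\big)}{\VV(\lambda)}\ ,
\]
where the $\lambda_i$ are the eigenvalues of $M$. In particular
$[1,z,\dots,z^{N-1}]=1$. For an operator $B$ we write $[Bq]:=[Bq_1,\dots,Bq_N]$.

The Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ} states that
\[
\int_{U(N)}e^{\Tr MU{\rm diag}(z)U^\dagger}dU
={\rm const}\cdot\frac{\det(e^{\lambda_iz_j})}{\VV(\lambda)\,\VV(z)}\ ,
\]
with a positive constant depending only on $N$. Insert this in (\ref{defT}) and
use Andr\'eief's identity
$\int\det(a_i(z_l))\det(b_j(z_l))\prod dz_l=N!\det(\int a_ib_j\,dz)$. With a
suitable choice of the constant in $dM_k$, which we now fix, we get
\begin{equation}\label{slater}
T_k[q]=[T_kq]\ ,\qquad 0\le k\le m\ ,
\end{equation}
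for polynomials $q_j$. The $i$-th derivative of $T_0q_j$ at $0$ is
$\LL(z^i,q_j)$. Letting all the $\lambda_i$ tend to $0$ therefore gives
\begin{equation}\label{atzero}
\big(T_0[q]\big)(0)=\det\Big(\frac{\LL(z^{i-1},q_j)}{(i-1)!}\Big)_{i,j=1}^N\ .
\end{equation}
In particular $\tau_N=\prod_{n<N}h_n/n!\neq0$.

The next lemma is an operator form of Morozov's formula \cite{Mo}, which was proved
in \cite{BE} and written as a single determinant in \cite{E2}. That formula is the
case where the $q_j$ are exponentials. We include a short direct proof.

\begin{lemma}\label{link}
As formal power series in $1/x$ and $1/y$,
\[
\Big(1-\Tr\,(x-M)^{-1}(y-\pa)^{-1}\iota\Big)[q]
=\Big[\Big(1-(x-z)^{-1}\big(y-\tfrac d{dz}\big)^{-1}\Big)q\Big]\ .
\]
\end{lemma}
\Proof We may take the $\lambda_i$ distinct. Put $A:=\det(q_j(\lambda_i))$ and
$\rho_i:=(y-\pa_{\lambda_i})^{-1}$. The right side is $H(x)/\VV(\lambda)$, where
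\[
H(x):=\prod_{i=1}^N\Big(1-\frac1{x-\lambda_i}\,\rho_i\Big)A\ .
\]
The factors commute, since they act on different variables. Each coefficient of
$H$ in $1/y$ is rational in $x$, with at most simple poles at the $\lambda_i$, and
$H(\infty)=A$. So
\begin{equation}\label{partial}
H(x)=A-\sum_i\frac{b_i}{x-\lambda_i}
\end{equation}
for certain series $b_i$ in $1/y$. For each $i$ we also have
\[
H(x)=\Big(y-\pa_{\lambda_i}-\frac1{x-\lambda_i}\Big)H_i(x)\ ,\qquad
H_i(x):=\rho_i\prod_{j\ne i}\Big(1-\frac1{x-\lambda_j}\,\rho_j\Big)A\ ,
\]
and $H_i$ is regular at $x=\lambda_i$. Compare the two Laurent expansions of $H$
at that point. The residues give $b_i=H_i(\lambda_i)$, so that
$\pa_{\lambda_i}b_i=(\pa_{\lambda_i}H_i+\pa_xH_i)|_{x=\lambda_i}$. The constant
terms then give
\[
(y-\pa_{\lambda_i})\,b_i=A-\sum_{j\ne i}\frac{b_j}{\lambda_i-\lambda_j}\ .
\]
For $f_i:=b_i/\VV(\lambda)$ this reads
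\[
y f_i-\pa_{\lambda_i}f_i-\sum_{j\ne i}\frac{f_i-f_j}{\lambda_i-\lambda_j}=[q]\ .
\]
This system has only one solution in power series in $1/y$. By (\ref{dunkl}), the
$f_i$ are therefore the diagonal entries of $(y-\pa)^{-1}\iota[q]$. Dividing
(\ref{partial}) by $\VV(\lambda)$ gives the claim. \QED

\subsection{The product over the chain}

We need to invert all the $\delta_k$ while staying on $\Sigma$. To do so, restrict
to a line $(x_0,x_1)=(at,bt)$. Each $x_k$ is a nonconstant polynomial in
$(x_0,x_1)$. Hence, for all but finitely many directions $(a:b)$, every $x_k$ is a
polynomial of positive degree in $t$. Fix such a direction, and allow formal
Laurent series in $1/t$, on which linear maps act coefficientwise. Then
$\delta_k=x_k-X_k$ has the inverse $R_k:=\sum_{j\ge0}x_k^{-j-1}X_k^j$. Define
operators on invariants by
\[
\kappa_k:=1-\Tr R_kR_{k+1}\,\iota\ ,\qquad 0\le k\le m\ .
\]
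In size one we denote them by $\hat\kappa_k=1-\hat R_k\hat R_{k+1}$.

\begin{lemma}\label{telescope}
With the continuants evaluated at $Z_j=X_j$,
\[
\kappa_0\kappa_1\cdots\kappa_k=1-\Tr R_0\,K_{1,k}\,R_{k+1}\,\iota\ ,\qquad 0\le k\le m\ .
\]
\end{lemma}
\Proof The case $k=0$ is the definition. By (\ref{rankone}) we have
$\iota\Tr=[\delta_{k+1},\delta_k]$, so
\[
R_k\,(\iota\Tr)\,R_k=R_k\delta_{k+1}-\delta_{k+1}R_k\ .
\]
Assuming the formula for $k-1$, we obtain
\begin{align*}
\kappa_0\cdots\kappa_k
&=1-\Tr R_0K_{1,k-1}R_k\,\iota-\Tr R_kR_{k+1}\,\iota\\
&\qquad+\Tr R_0K_{1,k-1}\big(R_k\delta_{k+1}-\delta_{k+1}R_k\big)R_{k+1}\,\iota\\
&=1-\Tr R_0\big(\delta_0+K_{1,k-1}\delta_{k+1}\big)R_kR_{k+1}\,\iota\ .
\end{align*}
By (\ref{euclid}), the last bracket is $K_{1,k}\delta_k$. \QED

\begin{theorem}\label{detthm}
For every $N\ge1$, the identity
\begin{equation}\label{detformula}
\det G_N=(x_0x_{m+1})^{N-1}E_N
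\end{equation}
holds on $\Sigma$. Moreover, $E_N$ is unchanged when the chain is reversed.
\end{theorem}
\Proof We evaluate
$S:=\tau_N^{-1}\big(T_0\,\kappa_0\cdots\kappa_m1\big)(0)$ in two ways.

First we use Lemma \ref{telescope} with $k=m$. Since $\pa\Id=0$, we have
$R_{m+1}\Id=\Id/x_{m+1}$. By (\ref{TX}), $T_0R_0=(x_0-M)^{-1}T_0$, and at $M=0$
this resolvent is the scalar $1/x_0$. The continuant is a linear combination of
ordered products, so (\ref{ordered}) gives
\begin{equation}\label{firstway}
S=1-\frac{\langle\Tr K(M_1,\dots,M_m)\rangle}{x_0x_{m+1}}=\frac{E_N}{x_0x_{m+1}}\ .
\end{equation}

Next we apply the factors one at a time. Let $q^0:=(1,z,\dots,z^{N-1})$. We claim
that
\begin{equation}\label{induct}
T_k\,\kappa_k\cdots\kappa_m1=T_k\,[\hat\kappa_k\cdots\hat\kappa_m\,q^0]\ ,
\qquad 0\le k\le m\ ,
\end{equation}
and argue by descending induction. Put $f:=\kappa_{k+1}\cdots\kappa_m1$ and
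$q:=\hat\kappa_{k+1}\cdots\hat\kappa_mq^0$. Then $T_kf=T_k[q]$. For $k=m$ this
holds because $f=1=[q^0]$, and for $k<m$ it follows from the induction hypothesis
and (\ref{defT}). By (\ref{TX}), (\ref{slater}) and Lemma \ref{link},
\[
T_k\kappa_kf=\Big(1-\Tr\,(x_k-M)^{-1}(x_{k+1}-\pa)^{-1}\iota\Big)[T_kq]
=[T_k\hat\kappa_kq]=T_k[\hat\kappa_kq]\ .
\]
This proves (\ref{induct}).

Set $B:=\hat\kappa_0\cdots\hat\kappa_m$. By (\ref{induct}) and (\ref{atzero}),
\[
S=\frac{\det\big(\LL(z^i,Bz^j)\big)_{i,j=0}^{N-1}}
{\det\big(\LL(z^i,z^j)\big)_{i,j=0}^{N-1}}\ .
\]
Passing from monomials to biorthogonal polynomials shows that $S$ is the upper
left $N\times N$ minor of the matrix of $B$ in the basis $\hat\sigma_n$. By Lemma
\ref{telescope} in size one, that matrix is
\[
\Id-(x_0-Q_0)^{-1}K(Q_1,\dots,Q_m)(x_{m+1}-Q_{m+1})^{-1}
=(x_0-Q_0)^{-1}\,G\,(x_{m+1}-Q_{m+1})^{-1}\ .
\]
The factor on the left of $G$ is lower triangular with diagonal $1/x_0$. The
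factor on the right is upper triangular with diagonal $1/x_{m+1}$. Hence
$S=(x_0x_{m+1})^{-N}\det G_N$.

Comparison with (\ref{firstway}) proves (\ref{detformula}) on infinitely many
lines. Both sides are polynomials, so it holds on all of $\Sigma$. Finally,
reversal replaces $x_k$ by $x_{m+1-k}$ and $Q_k$ by $Q^t_{m+1-k}$. It thus
replaces $G$ by $G^t$, which leaves $\det G_N$ unchanged. \QED

\section{Spectral Duality}

\subsection{Irreducibility of the curve}

Fix $1\le k\le m$ and regard $x_k$ as a parameter. By Lemma \ref{degrees}, $x_0$
has degree $r_k$ in $x_{k-1}$, and $x_{m+1}$ has degree $s_k$ in $x_{k+1}$. Both
leading coefficients are nonzero constants, and we call their product $C_k$. It is
computed by (\ref{leading}). If no two neighbouring potentials are both quadratic,
then
\begin{equation}\label{Ck}
C_k=\prod_{j<k}g_j^{\,r_j}\ \prod_{j>k}g_j^{\,s_j}\ .
\end{equation}

\begin{lemma}\label{monic}
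In the coordinates $(x_{k-1},x_k)$, the polynomial $E_N$ has degree $r_k+s_k$ in
$x_{k-1}$, with leading coefficient $(-1)^{s_k}C_k$.
\end{lemma}
\Proof Since $x_{k+1}=V_k'(x_k)-x_{k-1}$, the statement holds for $x_0x_{m+1}$. As
a polynomial in $x_1,\dots,x_m$, the continuant has degree at most $d_j-1$ in
$x_j$. On $\Sigma$, its degree in $x_{k-1}$ is therefore at most
\[
\sum_{j<k}(d_j-1)\,d_{j+1}\cdots d_{k-1}+\sum_{j>k}(d_j-1)\,d_{k+1}\cdots d_{j-1}
=(r_k-1)+(s_k-1)\ ,
\]
so it does not affect the leading term. \QED

\begin{proposition}\label{irred}
For every $N\ge1$, the polynomial $E_N$ is irreducible and does not divide
$x_0x_{m+1}$.
\end{proposition}
\Proof We first construct two branches at infinity. Substitute $x_1=t$ and
$x_0=w/t$. By Lemma \ref{degrees}, $x_j=\ell_{1j}t^{r_j}(1+O(1/t))$ for
$1\le j\le m+1$, with error terms polynomial in $w$ and $1/t$. At $Z_j=M_j$, the
leading term of $\Delta_j$ is that of $g_jx_j^{d_j-1}\Id$. By (\ref{continuant}),
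$K_{1,j}$ has degree at most $r_{j+1}-1$ in $t$, and its coefficient in that degree
obeys the recursion (\ref{leading}) with $i=1$. That coefficient is thus
$\ell_{1,j+1}\Id$. Hence
\[
t^{1-\nu}E_N=\ell_{1,m+1}\,(w-N)+O(1/t)\ ,
\]
and this expression is a polynomial in $w$ and $1/t$. The implicit function
theorem gives a branch of the curve $E_N=0$, meromorphic at $t=\infty$, with
\[
(+)\qquad x_1=t\ ,\qquad x_0\sim N/t\ ,\qquad x_{m+1}\sim\ell_{1,m+1}t^\nu\ .
\]
On it $x_0x_{m+1}\ne0$, so $E_N$ does not divide $x_0x_{m+1}$. Reversing the chain
gives a second branch, with nonzero constants $c,c'$:
\[
(-)\qquad x_m=t\ ,\qquad x_1\sim c\,t^{s_1}\ ,\qquad x_0\sim c'\,t^\nu\ .
\]

Now use the coordinates $(x_0,x_1)$. By Lemma \ref{monic}, $E_N$ has degree
$1+s_1$ in $x_0$, and each of its factors has a constant leading coefficient in
$x_0$. Some irreducible factor $F$ vanishes identically on the branch $(-)$. This
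branch has $s_1$ distinct points over each large value of $x_1$, so
$\deg_{x_0}F\ge s_1$.

Suppose that $E_N$ is reducible. Then $\deg_{x_0}F=s_1$, and
$E_N={\rm const}\cdot F\cdot(x_0-p(x_1))$ for a polynomial $p$. For large $x_1$
all the roots of $F$ lie on $(-)$, where $x_0$ is large. So the branch $(+)$ must
satisfy $x_0=p(x_1)$. This contradicts $x_0\sim N/x_1$. \QED

\subsection{Dual eigenvectors}

In this subsection $\delta_k$, $\Delta_k$ and $K_{i,j}$ are evaluated at
$Z_k=Q_k$. The passage from a relation such as (\ref{syzygy}) to an eigenvector is
the resultant argument of \cite{BEH2,Luu}. What we add is an explicit solution of
these relations, for the whole chain at once, in terms of $G_N$.

\begin{proposition}\label{eigen}
Take a point of $\Sigma$ with $x_0x_{m+1}\ne0$, and a nonzero column
$\omega=(\omega_0,\dots,\omega_{N-1})^t$ with $G_N\omega=0$. Extend $\omega$ by
zeros and put
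\begin{equation}\label{defc}
c_k:=\big(K_{k+1,m}-\delta_k\delta_{m+1}\big)\,\omega\ ,\qquad 0\le k\le m+1\ .
\end{equation}
Then
\begin{equation}\label{syzygy}
\delta_{k+1}\,c_k=\delta_k\,c_{k+1}\ ,\qquad 0\le k\le m\ .
\end{equation}
If $1\le k\le m$ and $N\ge r_k+r_{k-1}$, the vector $c_k$ is nonzero, is supported
in $J_k$, and satisfies
\begin{equation}\label{eigeneq}
\widetilde D_k(x_k)\,c_k|_{J_k}=x_{k-1}\,c_k|_{J_k}\ .
\end{equation}
\end{proposition}
\Proof All the $c_k$ have finite support. By (\ref{leftrec}) and (\ref{deltarec}),
\begin{equation}\label{crec}
c_{k-1}+c_{k+1}=\Delta_kc_k\ ,\qquad 1\le k\le m\ .
\end{equation}
Using (\ref{deltarec}) again, we find
$\delta_kc_{k-1}-\delta_{k-1}c_k=\delta_{k+1}c_k-\delta_kc_{k+1}$. So it suffices
to check (\ref{syzygy}) for $k=m$. There $c_m=\omega-\delta_m\delta_{m+1}\omega$
and $c_{m+1}=-\delta_{m+1}^2\omega$, and (\ref{string}) gives
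\[
\delta_{m+1}c_m-\delta_mc_{m+1}
=\big(\Id-[\delta_{m+1},\delta_m]\big)\,\delta_{m+1}\omega=0\ .
\]

We next bound the supports, using Lemma \ref{bands}. Both $\omega$ and
$\delta_{m+1}\omega$ are supported in $n\le N-1$. For $1\le k\le m$, the matrix
$\delta_k$ has $s_k$ lower diagonals, and $K_{k+1,m}$ has at most
$\sum_{j>k}(d_j-1)s_j=s_k-1$. So $c_k$ is supported in $n\le N+s_k-1$.

For the lower bound, note that $c_0=-G\omega$ is supported in $n\ge N$, because
$G_N\omega=0$. Hence $\delta_0c_1=\delta_1c_0$ is supported in $n\ge N-1$. Since
$\delta_0$ is lower triangular with diagonal $x_0\ne0$, so is $c_1$. The matrix
$\Delta_k$ has at most $(d_k-1)r_k=r_{k+1}-r_k$ upper diagonals. By (\ref{crec})
and induction, each $c_k$ is supported in $n\ge N-r_k$.

Suppose that $c_k=0$ for some $1\le k\le m$. Then $\delta_kc_{k+1}=0$. The lowest
diagonal of $\delta_k$ has no zero entry, so $\delta_k$ is injective on vectors of
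finite support, and $c_{k+1}=0$. Now (\ref{crec}) gives
$c_{m+1}=-\delta_{m+1}^2\omega=0$. This is impossible, since $\delta_{m+1}$ is
upper triangular with diagonal $x_{m+1}\ne0$.

Finally, let $\eta$ solve (\ref{foldeq}) with $x=x_k$. The row $\eta\delta_k$
vanishes for $n\ge r_k$, while $c_{k-1}$ is supported in $n\ge N-r_{k-1}\ge r_k$.
By (\ref{syzygy}) and (\ref{defDt}),
\[
0=\eta\,\delta_k\,c_{k-1}=\eta\,\delta_{k-1}\,c_k
=\eta|_{J_k}\big(x_{k-1}\Id-\widetilde D_k(x_k)\big)\,c_k|_{J_k}\ .
\]
Since $\eta|_{J_k}$ is arbitrary, (\ref{eigeneq}) follows. \QED

Applied to the reversed chain, the proposition turns a left null vector of $G_N$
into left eigenvectors of the matrices $D_k(x_k)$, with eigenvalues $x_{k+1}$.

\subsection{The common spectral curve}

\begin{theorem}\label{main}
Assume {\rm (A1)} and {\rm (A2)}, and let $1\le k\le m$. With
$E_N=x_0x_{m+1}-\langle\Tr K(M_1,\dots,M_m)\rangle$, the following identities hold
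on $\Sigma$:
\begin{align}
\det\big(x_{k+1}\Id-D_k(x_k)\big)&=\frac{(-1)^{r_k}}{C_k}\,E_N\ ,
&&N\ge s_k+s_{k+1}\ ,\label{main1}\\
\det\big(x_{k-1}\Id-\widetilde D_k(x_k)\big)&=\frac{(-1)^{s_k}}{C_k}\,E_N\ ,
&&N\ge r_k+r_{k-1}\ .\label{main2}
\end{align}
Thus the spectral curve of each of the $2m$ systems {\rm (\ref{systems})} is the
irreducible curve $E_N=0$.
\end{theorem}
\Proof Let $\chi$ be the left side of (\ref{main2}). At a point where $E_N=0$ and
$x_0x_{m+1}\ne0$, the matrix $G_N$ is singular by Theorem \ref{detthm}. So
$\chi=0$ there, by Prop.~\ref{eigen}. It follows that $x_0x_{m+1}\chi$ vanishes on
the whole curve $E_N=0$. By Prop.~\ref{irred} and the Nullstellensatz, $E_N$
divides $\chi$.

The polynomial $\chi$ is monic of degree $r_k+s_k$ in $x_{k-1}$. Lemma \ref{monic}
then shows that the quotient is $(-1)^{s_k}/C_k$, which proves (\ref{main2}).
Equation (\ref{main1}) is (\ref{main2}) for the reversed chain, whose loop
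polynomial is the same by Theorem \ref{detthm}. \QED

The theorem tells us which observables of the matrix model are spectral
invariants.

\begin{coroll}\label{moments}
Suppose that all $d_k\ge2$ and that $N\ge s_1+s_2$. For given potentials, the
spectral curve determines, and is determined by, the $\nu$ moments
\[
\mu_\alpha:=\langle\Tr M_1^{\alpha_1}\cdots M_m^{\alpha_m}\rangle\ ,
\qquad 0\le\alpha_k<d_k\ .
\]
They are obtained from the coefficients of the single polynomial
$\det(V_1'(x)\Id-D_1(x))$ by an invertible triangular linear map. Every derivative
$\pa\log\tau_N/\pa u_{k,j}$ is an affine function of these coefficients, and this
function depends only on $N$ and the potentials.
\end{coroll}
\Proof Expand $\langle\Tr K\rangle=\sum_\alpha\mu_\alpha B_\alpha$. The
polynomials $B_\alpha$ depend only on the potentials, so the moments determine the
curve. On the line $x_0=0$, $x_1=x$, equation (\ref{main1}) becomes
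\[
C_1\det\big(V_1'(x)\Id-D_1(x)\big)=\sum_\alpha\mu_\alpha B_\alpha\ .
\]
On this line $x_k$ has degree $r_k$ in $x$. The product
$\Delta_1\cdots\Delta_m$ contributes $\prod g_kx_k^{d_k-1-\alpha_k}$ to $B_\alpha$,
and all other terms have lower degree. Hence
$\deg B_\alpha=\nu-1-\sum\alpha_kr_k$. The sums $\sum\alpha_kr_k$ are the mixed
radix expansions of $0,\dots,\nu-1$, so each degree occurs exactly once. This gives
the triangular map.

For the last statement, we have
$\pa\log\tau_N/\pa u_{k,j}=-\langle\Tr M_k^j\rangle/j$. For $j<d_k$ this average is
one of the $\mu_\alpha$. The cases $j=d_k$ and $j=d_k+1$ reduce to the $\mu_\alpha$
by integration by parts:
\[
\langle\Tr V_k'(M_k)\rangle=\langle\Tr(M_{k-1}+M_{k+1})\rangle\ ,\qquad
\langle\Tr M_kV_k'(M_k)\rangle=N^2+\langle\Tr(M_{k-1}M_k+M_kM_{k+1})\rangle\ ,
\]
where $M_0=M_{m+1}=0$. \QED

\subsection{Concluding remarks}

Theorem \ref{main} identifies the curve of the differential systems with that of
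the master loop equation, for a chain of any length. The constants (\ref{Ck}) are
those of the conjecture in \cite{E}, and the identity holds at finite $N$ with no
correction terms. It also explains the duality: the $2m$ characteristic
polynomials are one matrix average, written in different coordinates on $\Sigma$.

In the scaling of Remark \ref{scaling}, with fixed potentials and all $d_k\ge2$,
the polynomials $B_\alpha$ are linearly independent and do not depend on $N$. The
spectral polynomials therefore converge as $N\to\infty$ exactly when the $\nu$
normalized moments $\mu_\alpha/N$ converge. Their limit is then the polynomial of
the leading order loop equation. We make no claim here about when these limits
exist.

Two questions are left open. For $m=2$, the partition function is known to be an
isomonodromic tau function \cite{BM}. Corollary \ref{moments} expresses
$d\log\tau_N$ through spectral invariants for every $m$, but the comparison with
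the isomonodromic definition needs the formal asymptotics of (\ref{systems}). The
second question is the extension to the semiclassical potentials and hard edges of
\cite{B}, for which the matrices $Q_k$ no longer have finite bands.

\end{document}
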